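\documentclass[11pt]{article}

\usepackage{amssymb, amsfonts, amsmath, enumerate}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}{Example}

\newenvironment{proof}{\trivlist \item[\hskip \labelsep\mbox{\it Proof:}]}%
{\hfill\mbox{$\square$}\endtrivlist}

\title{On the effective Nullstellensatz for algebras\\ with a polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give effective versions, in characteristic zero, of Amitsur's Nullstellensatz for matrix equations and of the Razmyslov--Kemer--Braun theorem on the nilpotency of the radical. In a finitely generated PI algebra of Krull dimension $\delta\ge 1$, an ideal generated in degree at most $d$ contains the $N$th power of its radical for some $N=O(d^{\delta})$. The exponent $\delta$ is optimal for every such algebra. For equations in $n$ unknown $k\times k$ matrices, one can take $N=(48k^{10}d)^{(n-1)k^2+1}$. We also bound the degrees in the corresponding representations.
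\end{abstract}

\section{Introduction}

Let $f_1,\dots,f_s$ and $g$ be polynomials in $n$ noncommuting variables over an algebraically closed field. Amitsur's Nullstellensatz (see \cite{Amitsur57}, \cite{AmPr66}) asserts that, if $g$ vanishes at every common zero of $f_1,\dots,f_s$ in matrices of size at most $k$, then
$$g^N=\sum_l a_l\, f_{i_l}\, b_l+p$$
for a positive integer $N$, polynomials $a_l,b_l$ and a polynomial identity $p$ of $k\times k$ matrices. To make this statement effective, one has to bound $N$ and the degrees of the summands in terms of $n$, $k$ and the degrees of the data.

For $k=1$ this is the effective form of Hilbert's Nullstellensatz, which is well understood. If the $f_i$ have degree at most $d$, the optimal bounds have order $d^n$ (see \cite{Brownawell87}, \cite{Kollar88}). On a variety, $n$ is replaced by its dimension (see \cite{Sombra99}, \cite{EinLaz99}, \cite{Jelonek05} and, for recent progress, \cite{LMSZ26}).

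For $k\ge 2$, the commutative results can be applied to the entries of the matrices or to their traces. An effective Nullstellensatz for conditions on traces was obtained in \cite{KlSp14}. However, working with entries only gives membership in an ideal of a ring of matrices over commutative polynomials. This does not yield a representation as above, since a quotient of the algebra of generic matrices need not embed in matrices over a commutative ring (see \cite{Small71}).

The same question can be asked in any finitely generated algebra satisfying a polynomial identity, or \emph{affine PI algebra}. Such an algebra is in general not Noetherian. Nevertheless, by a theorem of Razmyslov \cite{Razmyslov74a}, Kemer \cite{Kemer80} and Braun \cite{Braun84}, each of its ideals contains a power of its radical (see also \cite{Zubrilin95}, \cite{BeRo14}). As in the commutative case, we call the least such power the Noether exponent of the ideal. We know of no earlier estimate for its growth with the degrees of the generators, nor for the exponent in Amitsur's theorem.

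In this paper we determine this growth in characteristic zero. For matrix equations, we show that $N=(48k^{10}d)^{(n-1)k^2+1}$ suffices, with summands of degree at most $N(1+\deg g)$ (see Theorem \ref{thm:capelli} and Corollary \ref{coro:amitsur}). For an arbitrary affine PI algebra of Krull dimension $\delta\ge1$, we prove the same statement with $N=Cd^\delta$, where $C$ depends on the presented algebra and is not made explicit (see Theorem \ref{thm:general}). In both settings, the power of $d$ in the bound for the Noether exponent cannot be lowered (see Proposition \ref{prop:lower}).

Our strategy, as in \cite{Brownawell87} and \cite{EinLaz99}, is to prove an inequality of \L ojasiewicz type and then to turn it into ideal membership. The inequality comes from Jelonek's bound \cite{Jelonek05}, applied to a variety parametrized by traces; in \cite{HJS18}, that bound is applied in a similar way to a variety parametrized by monomials. The passage to membership in a noncommutative ideal is carried out in Section \ref{sec:traces}. It combines the Brian\c con--Skoda theorem, the action of traces on alternating polynomials due to Razmyslov and Zubrilin, and a quantitative form of Burnside's theorem. The loss in this passage is independent of $d$, which is why the resulting exponents are optimal.

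\section{Preliminaries}\label{sec:prelim}

We fix an algebraically closed field $\K$ of characteristic $0$ and an integer $n\ge2$, and write $F=\K\langle x_1,\dots,x_n\rangle$. Algebras and their homomorphisms are unital, and ideals are two-sided.

The $j$th Capelli polynomial is
$$c_j(y;u)=\sum_{\sigma\in \mathfrak S_j}\operatorname{sgn}(\sigma)\,u_0\,y_{\sigma(1)}\,u_1\cdots y_{\sigma(j)}\,u_j .$$
For an algebra $B$, its values span an ideal $C_j(B)$. Note that $C_1(B)=B$. We abbreviate $C_j=C_j(F)$; this is a homogeneous ideal. If $T_k\subset F$ is the ideal of identities of $k\times k$ matrices, then $C_{m+1}\subset T_k$ whenever $k^2\le m$. On the other hand, if $r^2>m$, then $c_{m+1}$ takes the value $E_{11}$ at suitable $r\times r$ matrix units. By \cite{Kemer80}, if $A=F/I_0$ is a PI algebra, then $C_{m+1}\subset I_0$ for some $m\ge1$.

Let $A=F/I_0$ be a PI algebra, let $f_1,\dots,f_s\in F$ be nonzero, and set $I=I_0+(f_1,\dots,f_s)$. We define $\sqrt I$ as the intersection of the kernels of the finite dimensional irreducible representations of $F$ that vanish on $I$. By \cite{AmPr66}, $\sqrt I/I$ is both the prime radical and the Jacobson radical of $F/I$. The \emph{Noether exponent} $\mu(I)$ is the least $N\ge 1$ such that $(\sqrt I)^N\subset I$.

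We say that $N$ is a \emph{Nullstellensatz bound} for $f_1,\dots,f_s$ modulo $I_0$ if, for all nonzero $g_1,\dots,g_N\in\sqrt I$, there are finitely many $a_l,b_l\in F$ and indices $i_l$ with
$$g_1\cdots g_N\equiv\sum_l a_lf_{i_l}b_l \pmod{I_0},\qquad \deg(a_lf_{i_l}b_l)\le N+\sum_{i=1}^N\deg g_i .$$
In this case $\mu(I)\le N$, and every larger integer is also a Nullstellensatz bound.

We denote by $\dim A$ the classical Krull dimension of $A$. If $A$ is prime, it equals both the Gelfand--Kirillov dimension of $A$ and the transcendence degree of the fraction field of its center. In general, it is the maximum of the dimensions of the prime quotients of $A$, and it equals the Gelfand--Kirillov dimension of $A$ modulo its radical (see \cite[Chapter 10]{KrLe00}).

Let $\LL$ be the field of Puiseux series in $t$ over $\K$. It is algebraically closed, with valuation $\ord$ and valuation ring $\cO=\bigcup_q\K[[t^{1/q}]]$. The order of a vector or a matrix is the least order of its entries, and a vector of order $0$ is called \emph{primitive}.

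We will use the following results. A general reference for the first three is \cite{AGPR20}.

\begin{enumerate}[(R1)]
\item \emph{Invariants of matrices} (\cite{Procesi76}, \cite{Razmyslov74b}). The ring $S_r$ of conjugation invariant polynomial functions on $M_r(\K)^n$ is generated by the traces of the words of length at most $r^2$. It has dimension $(n-1)r^2+1$, and its maximal ideals correspond to the classes of semisimple $r$-dimensional representations of $F$.

\item \emph{Nil algebras} (\cite{Razmyslov74b}). In a $\K$-algebra without unit satisfying the identity $x^r=0$, every product of $r^2$ elements is zero.

\item \emph{Cayley--Hamilton algebras} (\cite{Procesi87}). Let $R$ be an algebra with a linear map $\tau$ to its center such that $\tau(ab)=\tau(ba)$, $\tau(\tau(a)b)=\tau(a)\tau(b)$ and $\tau(1)=j$. For $a\in R$, let $\chi_a$ be the monic polynomial of degree $j$ obtained from $\tau(a),\dots,\tau(a^j)$ by Newton's formulas. If $\chi_a(a)=0$ for all $a$, then $R$ embeds in $M_j(C)$ for a commutative algebra $C$.

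\item \emph{Jelonek's bound} (\cite[Theorem 1.3]{Jelonek05}). Let $X$ be an irreducible affine variety of dimension $q$ and degree $\Delta$. If $\fa\subset\K[X]$ is generated by polynomials of degree at most $D$, where $D\ge1$, then $(\sqrt\fa)^{\Delta D^q}\subset\fa$.

\item \emph{The Brian\c con--Skoda theorem} (\cite{LiSa81}). If $\fa$ is an ideal of a commutative polynomial ring $P$ in $q$ variables over $\K$, its integral closure satisfies $\overline{\fa}^{\,q}\subset\fa$. Recall that $h\in\overline\fa$ provided that $\varphi(h)\in\varphi(\fa)\K[[t]]$ for every homomorphism $\varphi\colon P\to\K[[t]]$. (Consider arcs transversal to the exceptional divisors of the normalized blow-up of $\fa$.)

\item \emph{Greenberg's theorem} (\cite{Greenberg66}). For a finite system of commutative polynomial equations over $\K$, there are integers $c\ge1$ and $c'\ge0$ such that, for all large $\nu$, every solution in $\K[[t]]$ modulo $t^\nu$ is congruent to an exact solution modulo $t^{\lfloor\nu/c\rfloor-c'}$.
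\end{enumerate}

\section{From traces to ideals}\label{sec:traces}

In this section we show that an inclusion $J^N\subset I$ follows from an estimate for traces along matrices of Puiseux series. We need two lemmas.

The first one combines (R3) with the construction of trace operators from \cite{Razmyslov74a} and \cite{Zubrilin95}. The identities in its proof are due to these authors; we include their verification for completeness.

\begin{lemma}\label{lem:capelli}
Let $j\ge1$ and let $B$ be an algebra with $C_{j+1}(B)=0$. Assume that $g\in B$ lies in the kernel of every homomorphism $B\to M_j(C)$ with $C$ a commutative algebra. Then $g\,C_j(B)^2=0$.
\end{lemma}

\begin{proof}
Let $E$ be the free product $B*\K\langle y_1,\dots,y_j,z_1,\dots,z_j,w\rangle$ modulo its $(j+1)$th Capelli ideal. This algebra is graded by the degree in each new variable, and substitutions for these variables define endomorphisms of $E$. If an element of $E$ is linear in each of $j+1$ variables, its antisymmetrization in them is zero. For $b\in B$ and a variable $v$, let $b_{(v)}$ be the substitution $v\mapsto bv$. Substitutions in different variables commute, and $c_{(v)}b_{(v)}=(bc)_{(v)}$.

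Let $M\subset E$ be the space of elements that are free of $w$, linear in every $y_i$ and every $z_i$, alternating in $y_1,\dots,y_j$ and alternating in $z_1,\dots,z_j$. The operators
$$\tau(b)=\sum_{i=1}^j b_{(y_i)},\qquad \tau'(b)=\sum_{i=1}^j b_{(z_i)}$$
act on $M$, depend linearly on $b$, and commute with left multiplication by $B$.

We claim that $\tau(b)=\tau'(b)$ on $M$. By Schur--Weyl duality, the kernel of the action of $\K[\mathfrak S_{2j}]$ on $(\K^j)^{\otimes 2j}$ is the ideal generated by the antisymmetrizer on $j+1$ letters. Hence this kernel acts as zero on the elements of $E$ that are multilinear in $y,z$. Let $\omega$ be the permutation exchanging $y_i$ and $z_i$ for all $i$. Since $\bigwedge^j\K^j$ is a line, the kernel contains $(\omega-1)\operatorname{Alt}_y\operatorname{Alt}_z$. Thus $\omega$ is the identity on $M$, and $\tau'(b)=\omega\tau(b)\omega=\tau(b)$ there.

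As $\tau(b)$ commutes with $\tau'(c)$, the operators $\tau(b)$ generate a commutative algebra $Z\subset\operatorname{End}(M)$. Moreover, $\tau(1)=j$ and $\tau(cb)-\tau(bc)=[\tau(b),\tau(c)]=0$. The algebra $B\otimes Z$ acts on $M$, and we extend $\tau$ to it $Z$-linearly. For $b\in B$, the operators $\tau(b^l)$ are the power sums of $b_{(y_1)},\dots,b_{(y_j)}$. Therefore
$$\chi_b(T)=\sum_{l=0}^j(-1)^l\sigma_l(b)\,T^{j-l},$$
where $\sigma_l(b)$ is the $l$th elementary symmetric function of $b_{(y_1)},\dots,b_{(y_j)}$.

Let $u\in E$ be multilinear and alternating in $y_1,\dots,y_j$ and linear in a further variable $v$. Let $s_i$ be the transposition of $y_i$ and $v$. For every $l\ge0$, antisymmetrizing $b_{(v)}^l u$ in $y_1,\dots,y_j,v$ gives
$$b_{(v)}^l u=\sum_i s_i\,b_{(v)}^l u=\sum_i b_{(y_i)}^l s_iu .$$
Consequently,
\begin{equation}\label{eq:CH}
\sum_{l=0}^j(-1)^l\sigma_l(b)\,b_{(v)}^{j-l}u=\sum_{i=1}^j\ \prod_{i'=1}^j\big(b_{(y_i)}-b_{(y_{i'})}\big)\,s_iu=0 .
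\end{equation}
Let $f\in M$. Taking $u=wf$ and $v=w$ in \eqref{eq:CH}, and then setting $w=1$, we get $\chi_b(b)f=0$. Taking instead $u=f$ and $v=z_i$, applying $c_{(z_i)}$ for $c\in B$, and adding over $i$, we get $\tau(\chi_b(b)c)f=0$.

It follows that the ideal of $B\otimes Z$ generated by the elements $\chi_b(b)$, $b\in B$, annihilates $M$ and lies in the kernel of $\tau$. The quotient $R$ by this ideal acts on $M$ and inherits $\tau$. By polarization and $Z$-linearity, $\chi_a(a)=0$ for every $a\in R$. By (R3) and our assumption, $g$ maps to zero in $R$, and so $gM=0$.

In particular, $g\,c_j(y;u)\,c_j(z;u')=0$ in $E$ for all $u,u'\in B^{j+1}$. Since $C_{j+1}(B)=0$, every evaluation of the variables in $B$ factors through $E$, and the lemma follows.
\end{proof}

The second lemma is a quantitative form of Burnside's theorem. We obtain it by keeping track of orders in the classical proof of the density theorem.

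\begin{lemma}\label{lem:burnside}
Let $\Lambda\subset M_j(\cO)$ be an $\cO$-subalgebra and $\beta\in\Q_{\ge0}$. If $\Lambda v\supset t^\beta\cO^j$ for every primitive vector $v$, then $\Lambda\supset t^{(2j-1)\beta}M_j(\cO)$.
\end{lemma}

\begin{proof}
Set $\gamma_i=(2i-1)\beta$. We prove the following by induction on $i$: for any $i$ distinct vectors $e_1,\dots,e_i$ of the canonical basis, in any order, and any $w\in\cO^j$, there is $X\in\Lambda$ with
$$Xe_1=\dots=Xe_{i-1}=0,\qquad Xe_i=t^{\gamma_i}w.$$
The case $i=1$ is our assumption, and the case $i=j$ implies the lemma.

Assume the claim for some $i<j$ and consider the $\Lambda$-module
$$U=\{Xe_{i+1}\mid X\in\Lambda,\ Xe_1=\dots=Xe_i=0\}.$$
If $U$ contains a vector of order at most $\gamma_i+\beta$, then $U\supset t^{\gamma_i+2\beta}\cO^j$, as required. Suppose instead that $U$ is contained in the module $U'$ of all vectors of order greater than $\gamma_i+\beta$.

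For $1\le l\le i$ and $w\in\cO^j$, choose $X\in\Lambda$ that maps $e_l$ to $t^{\gamma_i}w$ and the other vectors among $e_1,\dots,e_i$ to zero. The class of $Xe_{i+1}$ modulo $U'$ does not depend on this choice. This defines a $\Lambda$-linear map $\cO^j\to\cO^j/U'$, which we lift to a matrix $\Phi_l\in M_j(\cO)$.

Since $\LL$ is algebraically closed, $\Phi_l$ has a primitive eigenvector $v$, with eigenvalue $c_l\in\cO$. Then $(\Phi_l-c_l)\Lambda v\subset U'$. As $\Lambda v\supset t^\beta\cO^j$, we deduce that $\ord(\Phi_l-c_l)>\gamma_i$. Now, the scalar matrix $t^{\gamma_i}\in\Lambda$ maps every $e_l$ to $t^{\gamma_i}e_l$. Hence, modulo vectors of order greater than $\gamma_i$,
$$t^{\gamma_i}e_{i+1}\equiv\sum_{l=1}^i\Phi_le_l\equiv\sum_{l=1}^ic_le_l .$$
Comparing the coefficients of $e_{i+1}$ gives a contradiction.
\end{proof}

An \emph{approximate solution} of size $r$ of an ideal $I\subset F$ is a pair $(\rho,\alpha)$, where $\rho\colon F\to M_r(\cO)$ is a homomorphism, $\alpha\in\Q_{>0}$ and $\rho(I)\equiv0 \pmod{t^\alpha}$. Let $\Lambda_\rho$ be the $\cO$-span of $\rho(F)$. It is a finitely generated $\cO$-module, because $\rho$ is defined over some $\K[[t^{1/q}]]$. We say that $(\rho,\alpha)$ is \emph{$m$-dense} if $\Lambda_\rho\supset t^{\alpha/(6m)}M_r(\cO)$.

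\begin{proposition}\label{prop:traces}
Let $m,\lambda$ be positive integers and let $I,J$ be ideals of $F$ with $C_{m+1}\subset I$. Assume that
$$\tr\rho(J)\equiv0\pmod{t^{\alpha/\lambda}}$$
for every $m$-dense approximate solution $(\rho,\alpha)$ of $I$ whose size $r$ satisfies $r^2\le m$. Then $J^N\subset I$ for $N=n\,m\,(24m^3)^m\lambda$.
\end{proposition}

\begin{proof}
Set $\lambda_j=(12m^3)^{j-1}\lambda$. We first show, by induction on $j\le m$, that every approximate solution $(\rho,\alpha)$ of size $j$ satisfies
\begin{equation}\label{eq:alltraces}
\tr\rho(J)\equiv0\pmod{t^{\alpha/\lambda_j}}.
\end{equation}

Suppose that $(\rho,\alpha)$ is $m$-dense, as is always the case for $j=1$. The polynomial $c_{m+1}$ is multilinear in $2m+3$ variables, and its values on $\Lambda_\rho$ vanish modulo $t^\alpha$. If $j^2>m$, one of these values would be $t^{(2m+3)\alpha/(6m)}E_{11}$, which has order less than $\alpha$. Hence $j^2\le m$, and \eqref{eq:alltraces} holds by assumption.

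Otherwise, by Lemma \ref{lem:burnside} with $\beta=\alpha/(12m^2)$, there is a primitive vector $v$ such that $\Lambda_\rho v\not\supset t^\beta\cO^j$. Choose a basis $e_1,\dots,e_j$ of $\cO^j$ with
$$\Lambda_\rho v=\bigoplus_i t^{b_i}\cO e_i,\qquad 0=b_1\le\dots\le b_j\le\infty .$$
Since $b_j>\beta$, there is an index $i<j$ with $b_i$ finite and $b_{i+1}-b_i\ge\alpha':=\alpha/(12m^3)$. The module $\Lambda_\rho v$ is invariant, so in this basis $\rho$ is block upper triangular modulo $t^{\alpha'}$, with blocks of sizes $i$ and $j-i$. The diagonal blocks of $\rho(x_1),\dots,\rho(x_n)$ define homomorphisms $\rho'$ and $\rho''$ on $F$. The pairs $(\rho',\alpha')$ and $(\rho'',\alpha')$ are approximate solutions of $I$, and $\tr\rho\equiv\tr\rho'+\tr\rho''$ modulo $t^{\alpha'}$. Thus \eqref{eq:alltraces} follows from the inductive hypothesis.

Next we pass from traces to entries. By \eqref{eq:alltraces} and the Cayley--Hamilton theorem, $\rho(J)$ satisfies the identity $x^j=0$ modulo $t^{\alpha/\lambda_j}$. By (R2), $\rho(J^{j^2})\equiv0$ modulo $t^{\alpha/\lambda_j}$, and therefore $\rho(J^{j^2\lambda_j})\equiv 0$ modulo $t^\alpha$.

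Evaluate the elements of $F$ at $n$ generic $j\times j$ matrices, whose entries are $nj^2$ commuting variables. Let $\fa_j$ be the ideal generated by the entries of the elements of $I$. By the previous paragraph and (R5), the entries of the elements of $J^{j^2\lambda_j}$ lie in $\overline{\fa_j}$, and those of the elements of $J^{nj^4\lambda_j}$ lie in $\fa_j$. Set $N_0=nm^4\lambda_m$. Then, for $j\le m$ and $C$ commutative, every homomorphism $F\to M_j(C)$ that vanishes on $I$ also vanishes on $J^{N_0}$. Lemma \ref{lem:capelli}, applied to $B=F/(I+C_{j+1})$, gives
$$J^{N_0}\,C_j^2\subset I+C_{j+1}\qquad(1\le j\le m).$$
So an inclusion $J^a\subset I+C_j$ implies $J^{N_0+2a}\subset I+C_{j+1}$. Starting from $J^0=F=C_1$, we arrive at $J^{(2^m-1)N_0}\subset I+C_{m+1}=I$. Finally, $2^mN_0\le nm(24m^3)^m\lambda$.
\end{proof}

\section{Bounds for the Nullstellensatz and the Noether exponent}

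We now apply Proposition \ref{prop:traces} to a homogenized system, so as to control the exponent and the degrees at the same time. In this section, $I_0\subset F$ is an ideal containing $C_{m+1}$, and $f_1,\dots,f_s\in F$ are nonzero polynomials of degree at most $d$, where $d\ge1$. We set $I=I_0+(f_1,\dots,f_s)$ and $J=\sqrt I$.

Let $x_0$ be a central variable of degree $1$. For $f\in F$, we write $f^h\in F[x_0]$ for its homogenization of degree $\deg f$. For an ideal $H\subset F$, we write $H^h$ for the ideal of $F[x_0]$ spanned by the homogeneous elements that lie in $H$ after setting $x_0=1$. A \emph{scalar representation} of size $r$ is a homomorphism from $F[x_0]$ to $r\times r$ matrices that sends $x_0$ to a scalar matrix.

\begin{lemma}\label{lem:homog}
Let $e$ be a positive integer with the following property: if $r^2\le m$, $\alpha\in\Q_{>0}$, and a scalar representation $\rho\colon F[x_0]\to M_r(\cO)$ vanishes modulo $t^\alpha$ on $I_0^h$ and on $f_1^h,\dots,f_s^h$, then
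$$\tr\rho(x_0J^h)\equiv0\pmod{t^{\alpha/e}}.$$
Then $N=2(n+1)\,m\,(24m^3)^m e$ is a Nullstellensatz bound for $f_1,\dots,f_s$ modulo $I_0$.
\end{lemma}

\begin{proof}
Let $\widetilde F=\K\langle x_0,\dots,x_n\rangle$, let $\pi\colon\widetilde F\to F[x_0]$ be the natural map, and set
$$\widetilde I=\pi^{-1}\big(I_0^h+(f_1^h,\dots,f_s^h)\big),\qquad\widetilde J=\pi^{-1}(x_0J^h).$$
A value of $c_{m+1}$ at words of $\widetilde F$ is homogeneous and lies in $I_0$ after setting $x_0=1$. Hence $C_{m+1}(\widetilde F)\subset\widetilde I$.

Let $(\widetilde\rho,\alpha)$ be an $m$-dense approximate solution of $\widetilde I$ of size $r$, with $r^2\le m$. The matrix $\widetilde\rho(x_0)$ commutes with $\Lambda_{\widetilde\rho}$ modulo $t^\alpha$, and so it commutes with all matrix units modulo $t^{\alpha/2}$. Thus it is congruent to a scalar matrix modulo $t^{\alpha/2}$. Replacing it by that scalar matrix, we get a scalar representation $\rho$ with $\rho\circ\pi\equiv\widetilde\rho$ modulo $t^{\alpha/2}$. Our assumption, applied to $\rho$ and $\alpha/2$, shows that $\tr\widetilde\rho(\widetilde J)\equiv0$ modulo $t^{\alpha/(2e)}$.

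By Proposition \ref{prop:traces}, with $n+1$ variables and $\lambda=2e$, we have $\widetilde J^N\subset\widetilde I$. So, for nonzero $g_1,\dots,g_N\in J$,
$$x_0^N g_1^h\cdots g_N^h\in I_0^h+(f_1^h,\dots,f_s^h).$$
In such a representation, we keep the components of degree $N+\sum_i\deg g_i$ and set $x_0=1$.
\end{proof}

The \emph{character} of a scalar representation $\rho$ of size $r$ is the point whose coordinates are the scalar $\rho(x_0)$ and the traces $\tr\rho(w)$, for the words $w$ in $x_1,\dots,x_n$ with $1\le|w|\le r^2$. We give these coordinates the weights $1$ and $|w|$, respectively. By (R1), the characters over $\K$ form an irreducible affine variety $V_r$ with coordinate ring $S_r[x_0]$, and each of them is the character of a semisimple representation. If $u\in F[x_0]$ is homogeneous, then $\tr(u)$ is a weighted homogeneous polynomial of weight $\deg u$ in the coordinates.

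\begin{lemma}\label{lem:cone}
Let $\delta\ge1$ and let $Y\subset V_r$ be a closed set of dimension at most $\delta+1$, stable under weighted scalings, on which $\tr(I_0^h)$ vanishes. Let $\Delta$ be the sum of the degrees of its components. If a scalar representation $\rho\colon F[x_0]\to M_r(\cO)$ has its character in $Y(\cO)$ and vanishes modulo $t^\alpha$ on $f_1^h,\dots,f_s^h$, then
$$\tr\rho(x_0J^h)\equiv0\pmod{t^{\alpha/e}}\qquad\hbox{for } e=\Delta\,(d+r^2)^\delta .$$
\end{lemma}

\begin{proof}
Set $D=d+r^2$. Let $\mathcal H$ be the set of functions $\tr(f_i^hw)$, where $w$ runs over the words in $x_1,\dots,x_n$ with $0\le|w|<r^2$. They are weighted homogeneous of weight, and hence of degree, at most $D$. It suffices to bound the order of $\gamma=\tr(u)$ at $\rho$ for a homogeneous $u\in x_0J^h$. Note that $\gamma$ has positive weight.

We check first that $\gamma$ vanishes at every common zero of $\mathcal H$ in $Y(\K)$. Let $\rho_0$ be a semisimple representation with such a character, and let $c=\rho_0(x_0)$. The image of $\rho_0$ is spanned by the words of length less than $r^2$, and the trace form is nondegenerate on it. Hence $\rho_0$ vanishes on $I_0^h$ and on every $f_i^h$. If $c=0$, then $\rho_0(u)=0$. If $c\ne0$, the assignment $x_i\mapsto c^{-1}\rho_0(x_i)$ is a semisimple representation of $F$ vanishing on $I$, and so on $J$. Again $\rho_0(u)=0$.

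Let $y$ be the character of $\rho$. If $y=0$, then $\gamma(y)=0$. Otherwise, let $y_i$ be a coordinate for which the quotient $b$ of its order by its weight is minimal. A weighted scaling by the inverse of a suitable root of $y_i$, of order $b$, transforms $y$ into a point $y'\in Y(\cO)$ with $y'_i=1$. Then
$$\ord h(y')\ge\alpha-bD\quad(h\in\mathcal H),\qquad\ord\gamma(y)\ge b+\ord\gamma(y').$$

The point $y'$ lies on an irreducible component $X$ of $Y\cap\{y_i=1\}$. The components of $Y$ are stable under scalings, so none of them is contained in this hyperplane. Therefore $\dim X\le\delta$ and $\deg X\le\Delta$. By (R4), $\gamma^e$ belongs to the ideal generated by $\mathcal H$ in $\K[X]$. Evaluating at $y'$ and using $e\ge D$, we obtain
$$\ord\gamma(y)\ge b+\frac{\alpha-bD}{e}\ge\frac{\alpha}{e}.$$
\end{proof}

\subsection{The matrix case}

When the only identity imposed is a Capelli identity, we can take $Y=V_r$ and all the constants are explicit.

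\begin{theorem}\label{thm:capelli}
Let $m\ge1$, $k=\lfloor\sqrt m\rfloor$ and $\delta=(n-1)k^2+1$. If $f_1,\dots,f_s\in F$ are nonzero polynomials of degree at most $d$, then
$$N=2(n+1)\,m\,(24m^3)^m\,(2k^4d)^\delta$$
is a Nullstellensatz bound for them modulo $C_{m+1}$. In particular, the $N$th power of the radical of $F/(C_{m+1}+(f_1,\dots,f_s))$ is zero.
\end{theorem}

\begin{proof}
Let $I_0=C_{m+1}$ and $r\le k$. Since $I_0$ is homogeneous and contained in $T_r$, every scalar representation of size $r$ vanishes on $I_0^h$.

Set $\delta_r=(n-1)r^2+1$. The variety $V_r$ is the product of a line and a variety of dimension $\delta_r$ parametrized by polynomials of degree at most $r^2$. Under this parametrization, the preimage of a generic linear variety of codimension $\delta_r$ is defined by $\delta_r$ equations of degree at most $r^2$. By B\'ezout's inequality, it has at most $r^{2\delta_r}$ components, and so $\deg V_r\le r^{2\delta_r}\le k^{2\delta}$.

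We apply Lemma \ref{lem:cone} to $Y=V_r$. As $k^2(d+k^2)\le2k^4d$, the assumption of Lemma \ref{lem:homog} holds for $e=(2k^4d)^\delta$.
\end{proof}

For $m=k^2$, we obtain the effective form of Amitsur's theorem.

\begin{corollary}\label{coro:amitsur}
Let $f_1,\dots,f_s\in F$ be nonzero polynomials of degree at most $d$, let $k\ge1$, and set
$$N=(48\,k^{10}d)^{(n-1)k^2+1}.$$
Then $N$ is a Nullstellensatz bound for $f_1,\dots,f_s$ modulo $T_k$. In particular, if $g\ne0$ vanishes at all their common zeros in matrices of size at most $k$, then
$$g^N\equiv\sum_l a_lf_{i_l}b_l\pmod{T_k}\qquad\hbox{with}\quad\deg(a_lf_{i_l}b_l)\le N(1+\deg g).$$
If there are no such zeros, then $1$ has a representation of this form with summands of degree at most $N$.
\end{corollary}

\begin{proof}
The irreducible representations vanishing on $C_{k^2+1}$ are exactly those of size at most $k$, and the same holds for $T_k\supset C_{k^2+1}$. Thus the two choices of $I_0$ give the same $\sqrt I$, and the bound of Theorem \ref{thm:capelli} for $m=k^2$ is also valid modulo $T_k$. It does not exceed $N$, because $2(n+1)k^2\le(24k^6)^{(n-2)k^2+1}$ and hence $2(n+1)k^2(24k^6)^{k^2}\le(24k^6)^\delta$.
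\end{proof}

\begin{example}\label{ex:matrices}
Consider any number of equations of degree at most $d\ge3$ in two unknown $k\times k$ matrices, with $k\ge2$ fixed, and let $g$ be as in Corollary \ref{coro:amitsur}.
\begin{itemize}
\item The bounds of \cite{Kollar88} and \cite{Jelonek05}, applied to the $2k^2$ entries, give the exponent $N=d^{2k^2}$. They only show that the entries of $g^N$ lie in the commutative ideal generated by the entries of the $f_i$.
\item Corollary \ref{coro:amitsur} gives the exponent $N=(48k^{10}d)^{k^2+1}$, which is smaller for large $d$. It shows the stronger fact that $g^N\in(f_1,\dots,f_s)+T_k$.
\end{itemize}
\end{example}

\subsection{The general case}

For an arbitrary affine PI algebra, we replace $V_r$ with the closure of the set of irreducible characters. Its dimension is governed by the Krull dimension of the algebra, and not by the size of its representations.

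\begin{theorem}\label{thm:general}
Let $A=F/I_0$ be a PI algebra and $\delta=\max\{1,\dim A\}$. There is an integer $C$, depending only on $I_0$, such that $Cd^\delta$ is a Nullstellensatz bound modulo $I_0$ for all $d\ge1$ and all nonzero $f_1,\dots,f_s\in F$ of degree at most $d$. In particular,
$$\mu\big(I_0+(f_1,\dots,f_s)\big)\le C\,d^\delta .$$
\end{theorem}

\begin{proof}
Fix $m$ such that $C_{m+1}\subset I_0$, and let $\widetilde A=F[x_0]/I_0^h$. For $r^2\le m$, the irreducible scalar representations of size $r$ that vanish on $I_0^h$ form a locally closed subvariety $U_r$ of $\K\times M_r(\K)^n$. Let $Y_r\subset V_r$ be the closure of the set of their characters. It is stable under weighted scalings, and $\tr(I_0^h)$ vanishes on it.

We claim that $\dim Y_r\le\delta+1$. Let $\rho\colon\widetilde A\to M_r(L)$ be the generic point of a component of $U_r$, with $L$ algebraically closed. Its image $B$ spans $M_r(L)$, so $B$ is prime and its center consists of scalars. Let $L_0\subset L$ be the fraction field of this center. By Posner's theorem, $L_0B$ is a central simple algebra over $L_0$. It has degree $r$, and its reduced trace is the matrix trace. Thus the character of $\rho$ has coordinates in $L_0$, whose transcendence degree is the Gelfand--Kirillov dimension of $B$.

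To bound this dimension, embed $\widetilde A$ in $A[x_0]$ by $x_0\mapsto x_0$ and $x_i\mapsto x_ix_0$. The radical $\mathfrak n$ of $A$ is nilpotent by the Razmyslov--Kemer--Braun theorem, so $\rho$ vanishes on $\widetilde A\cap\mathfrak n[x_0]$. Hence $B$ is a quotient of a subalgebra of $(A/\mathfrak n)[x_0]$, which has Gelfand--Kirillov dimension $\dim A+1$. This proves the claim.

Now let $\rho$ and $\alpha$ be as in Lemma \ref{lem:homog}. By Hilbert's basis theorem, the scalar representations of size $r$ vanishing on $I_0^h$ are defined by finitely many entries of elements of $I_0^h$. Let $c$ be a constant as in (R6) for these systems, valid for all $r$ with $r^2\le m$. We apply (R6) in $\K[[t^{1/q}]]$, with $q$ large and sufficiently divisible. This gives a scalar representation $\rho'$ over $\cO$ such that
$$\rho'(I_0^h)=0\qquad\hbox{and}\qquad\rho'\equiv\rho\pmod{t^{\alpha/(2c)}}.$$

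Take a composition series of $\LL^r$ for $\rho'$ and intersect it with $\cO^r$. In an adapted basis of $\cO^r$, the representation $\rho'$ is block upper triangular, and its diagonal blocks are scalar representations over $\cO$ that are irreducible over $\LL$. A block of size $r'$ has its character in $Y_{r'}(\cO)$ and vanishes on every $f_i^h$ modulo $t^{\alpha/(2c)}$.

Let $\Delta\ge1$ bound the sum of the degrees of the components of each $Y_{r'}$. Applying Lemma \ref{lem:cone} to each block and adding the traces, we see that the assumption of Lemma \ref{lem:homog} holds for $e=2c\,\Delta\,(d+m)^\delta$. Since $m$, $c$ and $\Delta$ depend only on $I_0$, the theorem follows.
\end{proof}

To see that the exponent is optimal, we place the classical commutative example (see \cite{Brownawell87}, \cite{Kollar88}) in the center of a prime quotient.

\begin{proposition}\label{prop:lower}
Let $A=F/I_0$ be a PI algebra with $\delta=\dim A\ge1$. There is an integer $c\ge1$ such that, for every $d\ge2c$, some $f_1,\dots,f_s\in F$ of degree at most $d$ satisfy
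$$\mu\big(I_0+(f_1,\dots,f_s)\big)\ge\lfloor d/c\rfloor^\delta .$$
For $I_0=T_k$, where $\delta=(n-1)k^2+1$, one can take $c=2k^4$.
\end{proposition}

\begin{proof}
We first construct a finitely generated commutative domain $R$, a homomorphism $\rho\colon F\to M_r(R)$ vanishing on $I_0$, and $z_1,\dots,z_\delta\in F$ with the following properties: every $\rho(z_i)$ is a scalar matrix, and the resulting map $\operatorname{Spec}R\to\K^\delta$ is smooth at a closed point $p$ over the origin.

Choose a prime quotient of $A$ of dimension $\delta$. By Posner's theorem, it embeds in some $M_r(R)$ in such a way that its center consists of scalars. Let $z_1,\dots,z_\delta$ represent algebraically independent central elements. The associated map is dominant, so it is smooth at some closed point $p$. We subtract constants from the $z_i$ so that $p$ lies over the origin.

Let $c$ bound the degrees of the $z_i$ and set $D=\lfloor d/c\rfloor\ge2$. Let $I$ be the ideal generated by $I_0$ and
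$$z_1^D,\qquad z_i-z_{i+1}^D\quad(1\le i<\delta),\qquad z_\delta x_l-x_lz_\delta\quad(1\le l\le n).$$
These polynomials have degree at most $d$. Modulo $I$, the element $z_\delta$ is central and $z_\delta^{D^\delta}=0$; hence $z_\delta\in\sqrt I$. By smoothness at $p$, there is a homomorphism $R\to\K[[t]]$ sending $\rho(z_i)$ to $t^{D^{\delta-i}}$ for every $i$. The induced map $F\to M_r(\K[t]/(t^{D^\delta}))$ vanishes on $I$ but not on $z_\delta^{D^\delta-1}$. Therefore $\mu(I)\ge D^\delta$.

For $I_0=T_k$, let $\rho$ be the evaluation at generic $k\times k$ matrices. By (R1), there are words $w_1,\dots,w_\delta$ of length at most $k^2$ and an irreducible tuple $p\in M_k(\K)^n$ at which the functions $\tr w_i$ have independent differentials. Choose words $u=(u_1,\dots,u_{k^2})$ of length less than $k^2$ whose values at $p$ form a basis of $M_k(\K)$.

By \cite{Formanek87}, there is a multilinear polynomial $H$ in two sets of $k^2$ variables, alternating in each set, whose values on $M_k(\K)$ are scalar and not all zero. Then $h=H(u;u)$ takes scalar values, and $h(p)\ne0$ because $H$ is alternating. Left multiplication by a matrix $w$ has trace $k\tr w$ on $M_k(\K)$. So the polynomial
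$$z_i=\frac1k\sum_{l=1}^{k^2}H(u_1,\dots,w_iu_l,\dots,u_{k^2};u)-\tr w_i(p)\,h$$
evaluates to $(\tr w_i-\tr w_i(p))\,h$. These polynomials have the required properties, and their degrees are at most $2k^2(k^2-1)+k^2\le2k^4$.
\end{proof}

Thus, for $d\ge4k^4$, the largest Noether exponent modulo $T_k$ of a system of degree at most $d$ lies between $\lfloor d/(2k^4)\rfloor^{\delta}$ and $(48k^{10}d)^{\delta}$, where $\delta=(n-1)k^2+1$. Our last example shows the gain obtained by taking the ambient algebra into account.

\begin{example}\label{ex:quantum}
Let $q$ be a primitive $k$th root of unity, with $k\ge2$, and let
$$A=\K\langle x_1,x_2\rangle/(x_1x_2-qx_2x_1)$$
be the quantum plane. It satisfies the identities of $k\times k$ matrices and has Krull dimension $2$. Consider the ideals of $A$ generated in degree at most $d$.
\begin{itemize}
\item If the defining relation is treated as one more equation, Corollary \ref{coro:amitsur} bounds their Noether exponents by $O(d^{k^2+1})$.
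\item Theorem \ref{thm:general} gives the bound $O(d^2)$, and by Proposition \ref{prop:lower} this order is attained.
\end{itemize}
\end{example}

\begin{thebibliography}{99}

\bibitem{AGPR20} E. Aljadeff, A. Giambruno, C. Procesi, A. Regev, \emph{Rings with Polynomial Identities and Finite Dimensional Representations of Algebras}. AMS Colloquium Publications 66, 2020.

\bibitem{Amitsur57} S. A. Amitsur, A generalization of Hilbert's Nullstellensatz. Proc. Amer. Math. Soc. 8 (1957), 649--656.

\bibitem{AmPr66} S. A. Amitsur, C. Procesi, Jacobson-rings and Hilbert algebras with polynomial identities. Ann. Mat. Pura Appl. 71 (1966), 61--72.

\bibitem{BeRo14} A. Belov-Kanel, L. Rowen, The Braun--Kemer--Razmyslov theorem for affine PI-algebras. arXiv:1405.0730.

\bibitem{Braun84} A. Braun, The nilpotency of the radical in a finitely generated PI ring. J. Algebra 89 (1984), 375--396.

\bibitem{Brownawell87} W. D. Brownawell, Bounds for the degrees in the Nullstellensatz. Ann. of Math. 126 (1987), 577--591.

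\bibitem{EinLaz99} L. Ein, R. Lazarsfeld, A geometric effective Nullstellensatz. Invent. Math. 137 (1999), 427--448.

\bibitem{Formanek87} E. Formanek, A conjecture of Regev about the Capelli polynomial. J. Algebra 109 (1987), 93--114.

\bibitem{Greenberg66} M. J. Greenberg, Rational points in Henselian discrete valuation rings. Publ. Math. IH\'ES 31 (1966), 59--64.

\bibitem{HJS18} M. I. Herrero, G. Jeronimo, J. Sabia, On degree bounds for the sparse Nullstellensatz. arXiv preprint, 2018.

\bibitem{Jelonek05} Z. Jelonek, On the effective Nullstellensatz. Invent. Math. 162 (2005), 1--17.

\bibitem{Kemer80} A. R. Kemer, Capelli identities and nilpotency of the radical of a finitely generated PI-algebra. Dokl. Akad. Nauk SSSR 255 (1980), 793--797.

\bibitem{KlSp14} I. Klep, \v S. \v Spenko, A tracial Nullstellensatz. Bull. Lond. Math. Soc. 46 (2014), 761--770.

\bibitem{Kollar88} J. Koll\'ar, Sharp effective Nullstellensatz. J. Amer. Math. Soc. 1 (1988), 963--975.

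\bibitem{KrLe00} G. R. Krause, T. H. Lenagan, \emph{Growth of Algebras and Gelfand--Kirillov Dimension}, revised edition. Graduate Studies in Mathematics 22, AMS, 2000.

\bibitem{LMSZ26} Z. Li, X. Meng, X. Su, L. Zhu, Sharp effective Nullstellensatz for projective Cohen--Macaulay schemes. arXiv:2610.34946.

\bibitem{LiSa81} J. Lipman, A. Sathaye, Jacobian ideals and a theorem of Brian\c con--Skoda. Michigan Math. J. 28 (1981), 199--222.

\bibitem{Procesi76} C. Procesi, The invariant theory of $n\times n$ matrices. Adv. Math. 19 (1976), 306--381.

\bibitem{Procesi87} C. Procesi, A formal inverse to the Cayley--Hamilton theorem. J. Algebra 107 (1987), 63--74.

\bibitem{Razmyslov74a} Yu. P. Razmyslov, The Jacobson radical in PI-algebras. Algebra i Logika 13 (1974), 337--360.

\bibitem{Razmyslov74b} Yu. P. Razmyslov, Trace identities of full matrix algebras over a field of characteristic zero. Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 723--756.

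\bibitem{Small71} L. W. Small, An example in P.I. rings. J. Algebra 17 (1971), 434--436.

\bibitem{Sombra99} M. Sombra, A sparse effective Nullstellensatz. Adv. in Appl. Math. 22 (1999), 271--295.

\bibitem{Zubrilin95} K. A. Zubrilin, Algebras satisfying Capelli identities. Sb. Math. 186 (1995), 359--370.

\end{thebibliography}

\end{document}
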